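# A short proof of the iterated limit theorems for aggregated randomized INAR(1) processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barczy, Nedényi and Pap found the iterated scaling limits of aggregated INAR(1) processes with Poisson innovations and a random thinning coefficient. We derive all seven of their limit theorems, with the same constants, from one elementary inequality. It says that the aggregate is nearly Gaussian given the coefficients, whichever index tends to infinity. The coefficient need not have a density. The inequality also gives simultaneous limits in cases that had been left open.

## 1. The theorem

Fix $\lambda>0$. Let $\alpha\in(0,1)$ be random and put
$$R=\frac1{1-\alpha},\qquad \tau=\lambda(1+\alpha)R^2=\lambda(2R^2-R).$$
Given $\alpha$, let $X_k$ be the size at time $k$ of the following population.

- At time $0$ there are $\mathrm{Poisson}(\lambda R)$ individuals.
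- At each time $k\ge1$, $\mathrm{Poisson}(\lambda)$ immigrants arrive.
- Each individual survives each time step with probability $\alpha$.

All these choices are independent given $\alpha$. This is the randomized INAR(1) process $X_k=\alpha\circ X_{k-1}+\varepsilon_k$ of [1]. Its conditional mean is $\lambda R$ at all times, because $\alpha\lambda R+\lambda=\lambda R$.

Take independent copies $(\alpha_j,R_j,\tau_j,X^{(j)})$. Suppressing $N$ and $n$ from the notation, set
$$\tilde S_t=\sum_{j=1}^N\sum_{k=1}^{\lfloor nt\rfloor}\big(X^{(j)}_k-\lambda R_j\big),\qquad 
S_t=\sum_{j=1}^N\sum_{k=1}^{\lfloor nt\rfloor}\big(X^{(j)}_k-\lambda\,\mathbb ER\big),$$
the latter when $\mathbb ER<\infty$. We assume, for some $\beta>-1$ and $\psi_1>0$, that
$$\mathbb P(R>x)\sim c\,x^{-\gamma}\quad(x\to\infty),\qquad \gamma=1+\beta,\quad c=\psi_1/\gamma. \tag{H}$$
In [1], $\alpha$ has a density $\psi(x)(1-x)^\beta$ with $\psi(1-)=\psi_1$. Integrating it over $(1-1/x,1)$ gives (H).

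Let $G$ be standard normal, $B$ a standard Brownian motion, and $B^H$ a standard fractional Brownian motion with $H=1-\beta/2$. Let $V$, $Y$, $Z$ be stable variables, with $Y$ independent of $B$, such that
$$\begin{aligned}
\mathbb Ee^{i\theta V}&=\exp\{-c\,\Gamma(-\beta)(\lambda/2)^\gamma|\theta|^{2\gamma}\} &&(-1<\beta<0),\\
\mathbb Ee^{-sY}&=\exp\{-c\,\Gamma(1-\gamma/2)(2\lambda s)^{\gamma/2}\},\quad \operatorname{Re}s\ge0 &&(-1<\beta<1),\\
\mathbb Ee^{i\theta Z}&=\exp\{-c\,\Gamma(-\beta)\lambda^\gamma|\theta|^\gamma e^{-i\pi\gamma\operatorname{sign}(\theta)/2}\} &&(0<\beta<1).
\end{aligned}$$
Limits of processes are always limits of finite-dimensional distributions.

**Theorem 1** ([1, Theorems 4.7–4.13]). *Assume* (H). *In each row, let the indicated index tend to infinity first, and then the other one. Both limits of the sum divided by $b$ exist, and the final limit is the process $L$.*

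| | range | first | sum | $b$ | $L_t$ |
|---|---|---|---|---|---|
| (a) | $-1<\beta<0$ | $N$ | $\tilde S$ | $nN^{1/(2\gamma)}$ | $tV$ |
| (b) | $\beta=0$ | $N$ | $\tilde S$ | $n\sqrt{N\log N}$ | $t\sqrt{\lambda\psi_1}\,G$ |
| (c) | $0<\beta<1$ | $N$ | $\tilde S$ | $n^{1-\beta/2}\sqrt N$ | $\sqrt{\frac{2\lambda\psi_1\Gamma(\beta)}{(1-\beta)(2-\beta)}}\,B^H_t$ |
| (d) | $-1<\beta<1$ | $n$ | $\tilde S$ | $\sqrt n\,N^{1/\gamma}$ | $\sqrt Y\,B_t$ |
| (e) | $\beta>1$ | either | $\tilde S$ | $\sqrt{nN}$ | $\sqrt{\mathbb E\tau}\,B_t$ |
| (f) | $0<\beta<1$ | either | $S$ | $nN^{1/\gamma}$ | $tZ$ |
| (g) | $\beta>1$ | either | $S$ | $n\sqrt N$ | $t\lambda\sqrt{\operatorname{Var}R}\,G$ |

In [1] the limit in (d) is also called a Lévy process, which is a slip. Two consecutive unit increments have joint characteristic function $\exp\{-\mathrm{const}\cdot(\theta_1^2+\theta_2^2)^{\gamma/2}\}$, and this does not factor. The process is $\gamma$-stable with stationary but dependent increments, as noted in [6].

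## 2. Previous work and what is new

Pilipauskaitė and Surgailis [6] proved the analogues of (a)–(e) for random-coefficient AR(1) processes, and [7] extends them to infinite variance. Theorem 1 is due to Barczy, Nedényi and Pap [1]. Nedényi and Pap [5] added the case $\beta=1$, relying on results of [1]. The sequel [2] extends the method of [1] to some simultaneous limits with $\beta\le0$.

The proofs in [1] are the only ones of Theorem 1 that I know. They use different tools in different regimes:

- an explicit joint generating function, proved by induction;
- for (a) and (b), two separate expansions of a complex exponent, each followed by a long estimate of a singular integral against the density of $\alpha$, supported by an appendix lemma;
- for $n\to\infty$ first, the martingale functional central limit theorem, ergodicity and a fourth-moment formula;
- for (c), a long-memory limit theorem or a further integral estimate.

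**What is new** is a proof that needs none of these. We condition on the coefficients *before taking either limit* and prove one inequality (Lemma 2) that serves both orders and every $\beta$. After that, only the conditional variance matters. In particular, the two hardest cases, (a) and (b), reduce to Bernoulli's inequality $1-\alpha^h\le h(1-\alpha)$ and the limit law of $R_1+\dots+R_N$. We quote only basic probability: Poisson splitting, the law of large numbers, the i.i.d. central limit theorem and the continuity theorems.

Several ingredients are old. The population picture is the familiar infinite-server queue view of Poisson INAR(1); see [4]. Explicit forms of the resulting multivariate Poisson law appear in [1, Proposition 2.1] and [2, Proposition 1.3]. Our point is that its parameters never have to be computed. The third-order bound is Lyapunov's argument. The outer limit in Step 1 and the decomposition in Step 3 below follow [1], and the use of covariance decay for (c) follows [1, 6].

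Sections 3–5 contain the whole proof. Section 6 is a by-product.

## 3. The inequality

Fix finitely many times $t_\nu\ge0$ and real numbers $\theta_\nu$. For a process $U$ write $\langle U\rangle=\sum_\nu\theta_\nu U_{t_\nu}$. Put
$$M=\lfloor n\max_\nu t_\nu\rfloor,\qquad u_k=\sum_\nu\theta_\nu\mathbf 1\{k\le nt_\nu\},$$
$$Q_n(r)=\sum_{k,l=1}^Mu_ku_l\,r(|k-l|),\qquad C_N(h)=\lambda\sum_{j=1}^NR_j\alpha_j^h .$$
Let $\mathbb E_\alpha$ denote expectation given all the $\alpha_j$. The letter $K$ denotes nonrandom constants that do not depend on $N$, $n$ or $b$.

**Lemma 2.** *For all $N,n\ge1$ and $b>0$, the conditional variance of $\langle\tilde S\rangle$ is $Q_n(C_N)$, and*
$$\Big|\mathbb E_\alpha e^{i\langle\tilde S\rangle/b}-e^{-Q_n(C_N)/(2b^2)}\Big|\le\frac{Kn}{b^3}\sum_{j=1}^NR_j\min(n,R_j)^2. \tag{1}$$

*Proof.* Condition on the $\alpha_j$ and merge the $N$ populations. For nonempty $I\subseteq\{1,\dots,M\}$, let $P_I$ count the individuals that, among the times $1,\dots,M$, are alive exactly at those in $I$. Individuals enter in independent Poisson batches and live independently. By Poisson splitting and superposition, the $P_I$ are independent Poisson variables. Call their means $\mu_I$ and put $u_I=\sum_{k\in I}u_k$. Since $\sum_jX^{(j)}_k=\sum_{I\ni k}P_I$,
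$$\langle\tilde S\rangle=\sum_Iu_I(P_I-\mu_I).$$

An individual is alive at all times of a nonempty set $J$ exactly when it is alive at time $\min J$ and survives $\max J-\min J$ further steps. Counting such individuals in expectation gives
$$\sum_{I\supseteq J}\mu_I=C_N(\max J-\min J).$$
With $J=\{k,l\}$, this shows that the variance $\sum_I\mu_Iu_I^2$ equals $Q_n(C_N)$. Now take $J=\{k,l,m\}$. Up to order, a triple is determined by its minimum and its two gaps, so
$$\sum_I\mu_I|I|^3=\sum_{k,l,m}\ \sum_{I\supseteq\{k,l,m\}}\mu_I\le6M\lambda\sum_jR_j\Big(\sum_{0\le h<M}\alpha_j^h\Big)^2\le Kn\sum_jR_j\min(n,R_j)^2 .$$

Finally, $\mathbb E_\alpha e^{i\langle\tilde S\rangle/b}=e^z$ with $z=\sum_I\mu_I(e^{iu_I/b}-1-iu_I/b)$. Taylor's formula and $|u_I|\le K|I|$ give
$$\Big|z+\frac{Q_n(C_N)}{2b^2}\Big|\le \frac K{b^3}\sum_I\mu_I|I|^3 .$$
The exponential is $1$-Lipschitz on $\{\operatorname{Re}z\le0\}$, so (1) follows. ∎

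The left side of (1) is at most $2$, so we may take expectations and pass to the limit. This gives the following rule.

> **(★)** Let $U$ be a centered Gaussian process and $T\ge0$ an independent random variable. Suppose that, along some sequence of $(N,n,b)$, the right side of (1) tends to $0$ in probability, and $Q_n(C_N)/b^2\Rightarrow T\operatorname{Var}\langle U\rangle$ for all choices of $t_\nu,\theta_\nu$. Then $\tilde S/b\to\sqrt T\,U$.

## 4. Two textbook facts

We include the proofs so that all constants can be checked. For the first fact see also [3, Chapters XIII and XVII].

**Fact A.** *Let $\xi_j$ be independent copies of $\xi\ge0$, where $\mathbb P(\xi>x)\sim Ax^{-p}$ and $A>0$.*

1. *If $0<p<1$, then $N^{-1/p}\sum_{j\le N}\xi_j$ converges in law, and the limit has Laplace transform $\exp\{-A\Gamma(1-p)s^p\}$.*
2. *If $p=1$, then $(N\log N)^{-1}\sum_{j\le N}\xi_j\to A$ in probability.*
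3. *If $1<p<2$, then $N^{-1/p}\sum_{j\le N}(\xi_j-\mathbb E\xi)$ converges in law, and the limit has characteristic function $\exp\{-A\Gamma(1-p)|\theta|^pe^{-i\pi p\operatorname{sign}(\theta)/2}\}$.*

*Proof.* We have $\mathbb P(\xi>x)\le Kx^{-p}$ for all $x>0$. Let $s\downarrow0$. For $p<1$, Fubini's theorem and dominated convergence give
$$1-\mathbb Ee^{-s\xi}=\int_0^\infty e^{-y}\,\mathbb P(\xi>y/s)\,dy\sim A\Gamma(1-p)s^p .$$
For $p=1$ the same integral equals $s\int_0^{1/s}\mathbb P(\xi>x)\,dx+O(s)\sim As\log(1/s)$. For $1<p<2$,
$$\mathbb Ee^{is(\xi-\mathbb E\xi)}-1=i\int_0^\infty(e^{iy}-1)\,\mathbb P(\xi>y/s)\,dy+O(s^2)\sim-A\Gamma(1-p)e^{-i\pi p/2}s^p,$$
by the gamma integral $\int_0^\infty(e^{iy}-1)y^{-p}dy=\Gamma(1-p)(-i)^{p-1}$. Rescale $s$ and take $N$th powers. ∎

**Fact B.** *If $\sum_h|r(h)|<\infty$, then*
$$n^{-1}Q_n(r)\to\sum_{h\in\mathbb Z}r(|h|)\cdot\operatorname{Var}\langle B\rangle .$$
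*If $r(h)\sim Ah^{-\beta}$ with $0<\beta<1$, then*
$$n^{\beta-2}Q_n(r)\to\frac{2A}{(1-\beta)(2-\beta)}\operatorname{Var}\langle B^H\rangle .$$

*Proof.* Let
$$D(m)=\sum_{k,l=1}^mr(|k-l|)=\sum_{k=0}^{m-1}\sum_{|h|\le k}r(|h|).$$
In the first case $D(m)/m\to\sum_{h\in\mathbb Z}r(|h|)$. In the second, summing twice gives $D(m)\sim2Am^{2-\beta}/((1-\beta)(2-\beta))$. Insert this in the polarization identity
$$Q_n(r)=\tfrac12\sum_{\nu,\rho}\theta_\nu\theta_\rho\big[D(m_\nu)+D(m_\rho)-D(|m_\nu-m_\rho|)\big],\qquad m_\nu=\lfloor nt_\nu\rfloor. \tag{2}$$
The covariances of $B$ and $B^H$ appear in the limit. ∎

## 5. Proof of Theorem 1

### Step 1: $\tilde S$, with $n\to\infty$ first

Fix $N$ and take $b=\sqrt n$. The right side of (1) is at most $Kn^{-1/2}\sum_jR_j^3\to0$. Since $\sum_{h\in\mathbb Z}C_N(|h|)=\sum_j\tau_j$, Fact B and (★) give
$$\tilde S/\sqrt n\ \to\ (\tau_1+\dots+\tau_N)^{1/2}B,$$
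with $B$ independent of the $\tau_j$.

Now let $N\to\infty$. Since $\tau=\lambda(2R^2-R)$, hypothesis (H) gives
$$\mathbb P(\tau>x)\sim c(2\lambda)^{\gamma/2}x^{-\gamma/2}.$$
If $\beta<1$, then $N^{-2/\gamma}\sum_j\tau_j\Rightarrow Y$ by Fact A, which proves (d). If $\beta>1$, then $N^{-1}\sum_j\tau_j\to\mathbb E\tau<\infty$, which proves (e) in this order.

### Step 2: $\tilde S$, with $N\to\infty$ first

Fix $n$. By Fact A and the law of large numbers, $d_N^{-1}\sum_jR_j\Rightarrow T$, where

- for $\beta<0$: $d_N=N^{1/\gamma}$ and $\mathbb Ee^{-sT}=\exp\{-c\,\Gamma(-\beta)s^\gamma\}$;
- for $\beta=0$: $d_N=N\log N$ and $T=\psi_1$;
- for $\beta>0$: $d_N=N$ and $T=\mathbb ER$.

Take $b=\sqrt{d_N}$. The right side of (1) is at most $Kn^3d_N^{-3/2}\sum_jR_j$, which tends to $0$ in probability. It remains to find the limit of the conditional variance.

*The case $\beta\le0$.* Bernoulli's inequality says $R(1-\alpha^h)\le h$. Hence
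$$0\le\lambda\sum_jR_j-C_N(h)\le\lambda Nh=o(d_N),$$
and therefore
$$Q_n(C_N)/d_N\Rightarrow\lambda T\Big(\sum_ku_k\Big)^2=\lambda T\Big(\sum_\nu\theta_\nu\lfloor nt_\nu\rfloor\Big)^2 .$$
By (★), $\tilde S/\sqrt{d_N}\to(\lfloor nt\rfloor\sqrt{\lambda T}\,G)_{t\ge0}$, with $G$ independent of $T$. Divide by $n$ and let $n\to\infty$. The limit is a line whose slope has characteristic function $\mathbb Ee^{-\lambda T\theta^2/2}$. This proves (a) and (b).

*The case $\beta>0$.* Almost surely $C_N(h)/N\to r(h):=\lambda\,\mathbb E(R\alpha^h)$. By (★), $\tilde S/\sqrt N$ tends to a centered Gaussian process $U^{(n)}$ with $\operatorname{Var}\langle U^{(n)}\rangle=Q_n(r)$.

If $\beta>1$, then $\sum_{h\in\mathbb Z}r(|h|)=\mathbb E\tau<\infty$, and Fact B proves (e) in this order.

For (c), note that by (H) the function $x^{-\gamma}\,\mathbb P(\alpha>e^{-x})$ is bounded on $(0,\infty)$ and tends to $c$ as $x\downarrow0$. Dominated convergence gives
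$$\mathbb E\alpha^k=\int_0^\infty e^{-y}\,\mathbb P(\alpha>e^{-y/k})\,dy\sim c\,\Gamma(2+\beta)k^{-1-\beta}.$$
Thus $r(h)=\lambda\sum_{k\ge h}\mathbb E\alpha^k\sim\lambda\psi_1\Gamma(\beta)h^{-\beta}$, and Fact B proves (c).

### Step 3: centering by the mean

Write
$$S_t=\tilde S_t+\lfloor nt\rfloor\Delta_N,\qquad\Delta_N=\lambda\sum_j(R_j-\mathbb ER).$$
Let $a_N=N^{1/\gamma}$ in (f) and $a_N=\sqrt N$ in (g). By Fact A or the central limit theorem, $\Delta_N/a_N\Rightarrow\zeta$, where $\zeta=Z$ in (f) and $\zeta=\lambda\sqrt{\operatorname{Var}R}\,G$ in (g). We compute the inner limit of $S_t/(na_N)$.

- Let $n\to\infty$ first. Then $\tilde S/n\to0$ by Step 1, so the inner limit is $t\Delta_N/a_N$.
- Let $N\to\infty$ first in (f). Then $\tilde S/a_N\to0$ by Step 2, because $\gamma<2$. The inner limit is $\lfloor nt\rfloor\zeta/n$.
- Let $N\to\infty$ first in (g). The vector $((\tilde S_{t_\nu})_\nu,\Delta_N)$ is a sum of $N$ i.i.d. centered square-integrable vectors, so the central limit theorem applies to it jointly. The inner limit is $(U^{(n)}_t+\lfloor nt\rfloor\zeta)/n$, and $U^{(n)}/n\to0$ by (e).

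In each case the outer limit is $t\zeta$. This proves (f) and (g). ∎

### Two immediate consequences

*Empirical centering.* Centering each $X^{(j)}$ by its average over the times $1,\dots,n$ produces the process $\tilde S_t-\frac{\lfloor nt\rfloor}n\tilde S_1$. In (c), (d) and (e) its iterated limit is therefore $L_t-tL_1$. This is [1, Corollary 4.14].

*The case $\beta=1$.* In Step 1 we have $\mathbb P(\tau>x)\sim\lambda\psi_1/x$. So with $n$ first, Fact A gives $\tilde S/\sqrt{nN\log N}\to\sqrt{\lambda\psi_1}\,B$. In Step 2 we have $r(h)\sim\lambda\psi_1/h$, so $D(m)\sim2\lambda\psi_1m\log m$. So with $N$ first, (2) gives $\tilde S/\sqrt{nN\log n}\to\sqrt{2\lambda\psi_1}\,B$. These are the two INAR(1) theorems of [5].

## 6. A by-product: simultaneous limits

Let $N$ and $n$ now grow together. In [2], the limit (a) is proved when $N^{-\beta/\gamma}/n\to\infty$, and the limit (b) when $(\log N)^2/n\to\infty$. The authors suggest that $N/n^\gamma\to\infty$ might suffice for (a). They leave open the limit (d) and the whole range $\beta>0$. Lemma 2 gives the following result, under the same growth conditions as for AR(1) processes in [6].

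**Theorem 3.** *Assume* (H), *and let $n\to\infty$ and $N=N_n\to\infty$. Then $\tilde S/b\to L$ holds in rows* (a) *and* (c) *if $N/n^\gamma\to\infty$, in row* (d) *if $N/n^\gamma\to0$, and in row* (e) *with no condition on the rates.*

*Proof.* Write $Q_n(C_N)=\sum_jv_j$, where $v_j$ is the conditional variance contributed by the $j$th copy. Put $w_j=nR_j\min(n,R_j)$ and $W=\sum_jw_j$. Summing a geometric series shows $0\le v_j\le Kw_j$. Since $\min(n,R_j)\le(w_j/n)^{1/2}$, the right side of (1) is at most $Kn^{-1/2}(W/b^2)^{3/2}$. So it suffices to show that $W/b^2$ is tight and to identify the limit of $\mathbb E\exp\{-\sum_jv_j/(2b^2)\}$. Put $q=\operatorname{Var}\langle B\rangle$.

*Row (e).* Here $\mathbb EW/b^2\le\mathbb ER^2<\infty$. By Fact B, $v_1/n\to q\tau_1$. The convergence holds in $L^1$ because $v_1/n\le KR_1^2$. Hence $\sum_jv_j/b^2-q\sum_j\tau_j/N\to0$ in $L^1$, and $\sum_jv_j/b^2\to q\,\mathbb E\tau$ in probability.

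*Row (d).* By Step 1, $\sum_jR_j^2\le\sum_j\tau_j/\lambda=O_P(N^{2/\gamma})$. So $W\le n\sum_jR_j^2=O_P(b^2)$. For the sequence $h\mapsto\lambda R\alpha^h$ we have
$$|D(m)-m\tau|\le2\lambda R\sum_{h\ge1}h\alpha^h\le2\lambda R^3 .$$
Hence (2) gives $|v_j-nq\tau_j|\le KR_j^3$. Moreover
$$\sum_jR_j^3\le\Big(\sum_jR_j^2\Big)^{3/2}=O_P(N^{3/\gamma})=o_P(b^2).$$
Therefore $\sum_jv_j/b^2\Rightarrow qY$.

*Row (a).* By Step 2, $W\le n^2\sum_jR_j=O_P(b^2)$. Since $R(1-\alpha^h)\le\min(h,R)$,
$$\mathbb E\Big|\sum_jv_j-\lambda\Big(\sum_ku_k\Big)^2\sum_jR_j\Big|\le KNn^2\,\mathbb E\min(n,R)=O(Nn^{3-\gamma})=o(b^2).$$
Therefore $\sum_jv_j/b^2\Rightarrow\lambda T(\sum_\nu\theta_\nu t_\nu)^2$, with $T$ as in Step 2.

*Row (c).* Here $b^2=Nn^{3-\gamma}$. For $1\le p<\gamma$, hypothesis (H) gives
$$\mathbb Ew_1^p=n^p\,\mathbb E(R^{2p};R\le n)+n^{2p}\,\mathbb E(R^p;R>n)=O(n^{3p-\gamma}).$$
With $p=1$ this shows $\mathbb EW=O(b^2)$. Now fix $p\in(1,\gamma)$ and put $\eta=v_1/(2b^2)$. Then $N\,\mathbb E\eta^p=O((n^\gamma/N)^{p-1})\to0$. By Step 2,
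$$N\,\mathbb E\eta=\tfrac12n^{\beta-2}Q_n(r)\to\tfrac12\operatorname{Var}\langle L\rangle .$$
Since $0\le e^{-\eta}-1+\eta\le\eta^p$, we get $(\mathbb Ee^{-\eta})^N\to\exp\{-\frac12\operatorname{Var}\langle L\rangle\}$, as required. ∎

Theorem 3 does not treat the intermediate regime $N\asymp n^\gamma$ for $\beta<1$, the regime $N/n\to\infty$ for $\beta=0$, or the case $\beta=1$.
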